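\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\exs}{ex_k^{\mathrm{sum}}}
\newcommand{\eps}{\varepsilon}

\title{Rainbow Tur\'an numbers for the 4-cycle\\ and complete bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G_1,\dots,G_k$ be graphs on the same $n$ vertices such that no copy of a fixed graph $H$ takes its edges from pairwise different $G_i$'s. How large can $\sum_i e(G_i)$ be? For $H=C_4$ and infinitely many $n$, Keevash, Saks, Sudakov and Verstra\"ete answered this in 2004 for $k<c\sqrt n$ and for $k>C\sqrt n$. The range in between has remained open.

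We close this gap. If $n=q^2+q+1$ for a large prime power $q$, then the maximum equals $3\binom n2$ for $4\le k\le 3q$ and $\frac12kq(q+1)^2$ for all $k>3q$. The first formula holds for every large $n$, with $q$ real. We also prove a rainbow version of F\"uredi's upper bound for every $K_{s,t}$. It determines the maximum asymptotically, uniformly in $k$, for all graphs $K_{2,t}$ and for $K_{3,3}$.
\end{abstract}

\section{Introduction}

Let $G_1,\dots,G_k$ be graphs on a set $V$ of $n$ vertices. We regard $G_i$ as the $i$th color class of a \emph{colored multi-graph} $M=M(G_1,\dots,G_k)$ and put $e(M)=\sum_ie(G_i)$. A copy of a graph $H$ on $V$ is \emph{rainbow} if its edges can be assigned distinct indices $i$ so that each edge lies in its $G_i$. Keevash, Saks, Sudakov and Verstra\"ete \cite{KSSV} introduced the parameter
\[
\exs(n,H)=\max\{e(M): M \text{ has $n$ vertices, $k$ colors and no rainbow } H\}.
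\]
Write $h=e(H)$ and assume $k\ge h$, the other case being trivial. Letting all $G_i$ be the same extremal $H$-free graph gives
\begin{equation}\label{turan}
\exs(n,H)\ge k\cdot ex(n,H),
\end{equation}
where $ex(n,H)$ is the ordinary Tur\'an number. The multi-graph $(h-1)K_n$, in which $h-1$ colors are complete and the others are empty, gives
\begin{equation}\label{clique}
\exs(n,H)\ge (h-1)\binom n2.
\end{equation}

The basic question of \cite{KSSV} is for which $H$ one of these two bounds is always the truth. For large $n$, this was shown there for cliques and for 3-color-critical graphs. Further color-critical graphs are treated in \cite{CKLLS,LMZ}.

Less is known for bipartite $H$, where the two bounds cross at a value of $k$ that grows with $n$. Partial results appear in \cite{KSSV}. For fixed $k$ and large $n$, bound \eqref{clique} is exact (see Gerbner and Miao \cite{GM}). Cheng, Gerbner and Zhang \cite{CGZ} proved that $\exs(n,H)\le(h-1)\binom n2+(k-h)\,ex(n,H)$, which at the crossing point is about twice the lower bound. Antoniuk, Grzesik, Prorok and Ruci\'nski \cite{AGPR} recently reached the crossing point for the paths with three and four edges. Here we do so for bipartite graphs containing cycles.

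\subsection{Results on the 4-cycle}

It was proved in \cite{KSSV} that there are constants $c<C$ such that, for infinitely many $n$,
\[
\exs(n,C_4)=\begin{cases}
3\binom n2&\text{if}\quad 4\le k<c\sqrt n,\\
k\cdot ex(n,C_4)&\text{if}\quad k>C\sqrt n.
\end{cases}
\]
The remaining range is recorded as unsettled in \cite{AGPR}.

For any $n$, define a real $q>0$ by $n=q^2+q+1$. The classical bound \cite{KST,Re} reads $ex(n,C_4)\le n(q+1)/2$. By the construction in \cite{Br,ERS} and a theorem of F\"uredi \cite{F83,F96a},
\begin{equation}\label{furedi}
ex(q^2+q+1,C_4)=\tfrac12q(q+1)^2\qquad\text{for every prime power } q>13.
\end{equation}
Our first result shows that for these $n$ there is no intermediate range at all.

\begin{theorem}\label{thm:c4}
For all sufficiently large $n=q^2+q+1$ and all $k\ge4$,
\[
\exs(n,C_4)\ \begin{cases}
=3\binom n2&\text{if}\quad k\le 3q,\\[2pt]
=\frac12kq(q+1)^2&\text{if}\quad k>3q\ \text{ and $q$ is a prime power},\\[2pt]
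<\frac12kn(q+1)&\text{if}\quad k>3q\ \text{ and $q$ is arbitrary}.
\end{cases}
\]
In the first case the only extremal multi-graph is $3K_n$. In the second, every extremal multi-graph consists of $k$ identical extremal $C_4$-free graphs.
\end{theorem}

In the third case we do not obtain an exact value. The bound matches \eqref{turan} up to a factor $1+o(1)$, and Section~\ref{sec:conj} explains the obstacle to doing better.

\subsection{Results on complete bipartite graphs}

For $2\le s\le t$, set
\[
\tau=t-s+1,\qquad \Phi=\tfrac12\tau^{1/s}n^{2-1/s},\qquad \kappa=(st-1)(n/\tau)^{1/s},
\]
so that $\kappa\Phi=(st-1)n^2/2$. F\"uredi \cite{F96b} proved that $ex(n,K_{s,t})\le(1+o(1))\Phi$. We extend this to any number of colors.

\begin{theorem}\label{thm:kst}
For all $2\le s\le t$ and $\eps>0$ there is $n_0$ such that for all $n\ge n_0$ and $k\ge st$,
\[
\exs(n,K_{s,t})\ \begin{cases}
=(st-1)\binom n2&\text{if}\quad k\le(1-\eps)\kappa,\\[2pt]
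\le(1+\eps)\max\{\kappa,k\}\,\Phi&\text{if}\quad k>(1-\eps)\kappa.
\end{cases}
\]
In the first case the only extremal multi-graph is $(st-1)K_n$.
\end{theorem}

It is known that $ex(n,K_{s,t})=(1+o(1))\Phi$ when $s=2$ \cite{F96c} and when $s=t=3$ \cite{Br,F96b}. Together with \eqref{turan} and \eqref{clique}, this gives the following.

\begin{corollary}\label{cor}
Let $H=K_{2,t}$ with $t\ge2$, or $H=K_{3,3}$. Then, uniformly in $k\ge h$,
\[
\exs(n,H)=(1+o(1))\max\left\{(h-1)\binom n2,\ k\cdot ex(n,H)\right\}.
\]
\end{corollary}

The transition occurs at $k\sim(2t-1)\sqrt{n/(t-1)}$ for $K_{2,t}$ and at $k\sim8n^{1/3}$ for $K_{3,3}$.

\subsection{Notation}

From now on $H=K_{s,t}$, $h=st$, and $M$ is a colored multi-graph on $V$ with $k\ge h$ colors and no rainbow $H$. The \emph{multiplicity} of a pair of vertices is the number of graphs $G_i$ containing it. A pair is a \emph{heavy edge} if its multiplicity is at least $h$, and a \emph{light edge} if its multiplicity is between $1$ and $h-1$. The graph of heavy edges is denoted by $F$. Neighborhoods $N(v)$ and degrees $d(v)$ are always taken in $F$.

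Let $\ell(u,v)$ be the multiplicity of $uv$ if $uv$ is light, and $0$ otherwise (in particular for $u=v$). For $X,Y\subseteq V$, put $\ell(X,Y)=\sum_{u\in X}\sum_{v\in Y}\ell(u,v)$, and let $L=\frac12\ell(V,V)$. Then
\begin{equation}\label{split}
e(M)\le k\,e(F)+L.
\end{equation}

Asymptotic statements refer to an arbitrary sequence of such multi-graphs with $n\to\infty$. The number $k$ may vary with $n$, and implicit constants do not depend on it. Inequalities are claimed only for large $n$.

\subsection{Multiplicities and base graphs}

We start from two tools. The first is the 1-2-3-4 rule of \cite{AGPR}, a greedy principle that is also used in \cite{KSSV,CKLLS}. We need it in the following form.

\begin{observation}\label{rule}
If a copy of $H$ has $j$ edges of multiplicity at least $j$ and all its other edges are heavy, then it is rainbow. In particular, $F$ is $H$-free.
\end{observation}

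\begin{proof}
Choose distinct colors greedily, first for those $j$ edges and then for the rest.
\end{proof}

The second tool resembles the \emph{base graph}, whose edges are the pairs joined by a rainbow path of length two. In \cite{AGPR} that graph reduces a question on paths of length four to one on paths of length three. We form our base graph from heavy paths only, and use it to shorten a 4-cycle to a triangle: no triangle consists of a base edge, a heavy edge and a light edge. Light edges therefore force pairs out of the base graph, and this in turn limits $e(F)$. For $K_{s,t}$, the base graph is replaced by a count of the common heavy neighbors of $s$-sets. The main work is to measure this loss accurately enough, with no regularity assumption on $F$.

\subsection{Organization of the paper}

Section~\ref{sec:kst} contains a trade-off between $e(F)$ and $L$ and the proof of Theorem~\ref{thm:kst}. In Section~\ref{sec:c4} we sharpen the trade-off for $C_4$ and prove Theorem~\ref{thm:c4}. Section~\ref{sec:conj} discusses what remains open.

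\section{Complete bipartite graphs}\label{sec:kst}

\subsection{Heavy edges versus light edges}

Both main theorems rest on the next statement.

\begin{theorem}\label{thm:trade}
Let $x=e(F)/\Phi$. Then $x\le1+o(1)$ and
\[
\frac{2L}{n^2}\le(1-x)\big(h-1-(s-1)x\big)+o(1).
\]
\end{theorem}

\begin{proof}
Set $\eta=1/\log n$ and $\rho=n^{-1/s}$, and call a vertex $v$ \emph{rich} if $d(v)\ge\eta\rho n$. We will repeatedly use that $\eta\rho n\to\infty$ and $(\eta\rho)^{1-s}=o(n)$.

\begin{claim}\label{cl:trunc}
There are $o(n^2)$ pairs $(u,w)$ with $u$ rich and $\ell(u,w)\ge t$.
\end{claim}

\begin{proof}
Fix $w$ and let $A$ be the set of rich vertices $u$ with $\ell(u,w)\ge t$. Suppose that an $(s-1)$-set $S$ lies in $N(u)$ for $t$ vertices $u\in A$. Then $w\notin S$, and these $t$ vertices together with $S\cup\{w\}$ give a rainbow $K_{s,t}$, by Observation~\ref{rule} with $j=t$. Hence
\[
\sum_{u\in A}\binom{d(u)}{s-1}\le(t-1)\binom n{s-1},
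\]
and so $|A|=O((\eta\rho)^{1-s})=o(n)$.
\end{proof}

To reach the constant $\tau$ rather than $t-1$, we work inside the common neighborhood of $s-2$ vertices, a device from \cite{F96b} (see also \cite{Ni}). A \emph{block} is a set $U$ of at least $\eta^sn^{2/s}$ rich vertices for which there is an $(s-2)$-set $T$ with $T\subseteq N(u)$ for all $u\in U$. Fix a maximal family of pairwise disjoint blocks and let $B$ be its union.

\begin{claim}\label{cl:blocks}
We have $\sum_{v\notin B}d(v)=o(\rho n^2)$.
\end{claim}

\begin{proof}
Vertices that are not rich contribute at most $\eta\rho n^2$. Let $R$ be the set of rich vertices outside $B$. If $|R|\ge\eta n$, then, by averaging, some $(s-2)$-set lies in the neighborhoods of at least
\[
(1-o(1))(\eta\rho)^{s-2}|R|\ge(1-o(1))\eta^{s-1}n^{2/s}
\]
vertices of $R$. These vertices form a further block, contrary to maximality. Thus $|R|<\eta n$.

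Since $F$ is $K_{s,t}$-free, $\sum_v\binom{d(v)}s\le(t-1)\binom ns$, whence $\sum_{v\in R}d(v)^s=O(n^s)$. H\"older's inequality gives $\sum_{v\in R}d(v)=O(|R|^{1-1/s}n)=o(\rho n^2)$.
\end{proof}

Put $\ell^*(u,w)=\min\{\ell(u,w),t-1\}$ and extend $\ell^*$ to pairs of sets as before. The next claim is the main step.

\begin{claim}\label{cl:main}
For a block $U$, define $y$ by $\sum_{u\in U}d(u)=y\,\tau^{1/s}\rho n|U|$. Then, uniformly over all blocks,
\[
y\le1+o(1)\qquad\text{and}\qquad \ell^*(U,V)\le\big(s(t-1)(1-y)+o(1)\big)n|U|.
\]
\end{claim}

\begin{proof}
Let $T$ be as in the definition of a block. Put $d_w=|N(w)\cap U|$ and
\[
W=\{w\in V\setminus T: d_w\ge\eta\rho|U|\}.
\]
Note that $\eta\rho|U|\ge\eta^{s+1}n^{1/s}\to\infty$. The vertices outside $W$ contribute at most $(s-2)|U|+\eta\rho n|U|$ to $\sum_wd_w=\sum_{u\in U}d(u)$, so
\begin{equation}\label{dw}
\sum_{w\in W}d_w=(y-o(1))\,\tau^{1/s}\rho n|U|.
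\end{equation}

For an $(s-1)$-set $S\subseteq U$, let $W_S=\{w\in W:S\subseteq N(w)\}$. Define $c(S,u)=|W_S\cap N(u)|$ for $u\in U\setminus S$, and $c(S,u)=0$ for $u\in S$. We show that, for every $S$ and every $u\in U$, all but at most $\tau$ vertices $w\in W_S$ satisfy
\begin{equation}\label{local}
\ell(u,w)+c(S,u)\le\tau.
\end{equation}
If $u\in S$, then $uw$ is heavy and the left side is $0$. Let $u\notin S$ and $c=c(S,u)$. The $s$-set $S\cup\{u\}$ has $c+s-2$ common neighbors in $W_S\cup T$. As $F$ is $K_{s,t}$-free, $j:=t-(c+s-2)=\tau+1-c$ is positive. A vertex $w\in W_S$ violates \eqref{local} exactly when $\ell(u,w)\ge j$, and such a vertex is not one of those common neighbors. So $j$ violating vertices would complete a copy of $K_{s,t}$, rainbow by Observation~\ref{rule}. Hence there are at most $j-1\le\tau$ of them.

Now give each triple $(u,S,w)$ with $u\in U$ and $w\in W_S$ the weight $b_w=\binom{d_w}{s-1}^{-1}$. For fixed $u\in U$ and $w\in W$, these weights add up to $1$. The triples violating \eqref{local} have total weight at most
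\[
\tau|U|\binom{|U|}{s-1}\max_{w\in W}b_w=O\big(|U|(\eta\rho)^{1-s}\big)=o(n|U|),
\]
and the left side of \eqref{local} is always at most $h+\tau$. Moreover, $\sum_{u\in U}c(S,u)=\sum_{w\in W_S}(d_w-s+1)$. Thus the weighted sum of \eqref{local} yields
\begin{equation}\label{summed}
\ell(U,W)+\Sigma\le\tau|U||W|+o(n|U|),
\end{equation}
where
\[
\Sigma=\sum_S\Big(\sum_{w\in W_S}b_w\Big)\Big(\sum_{w\in W_S}(d_w-s+1)\Big).
\]

We apply the Cauchy--Schwarz inequality twice, first for each $S$ and then to the sum over $S$:
\begin{align*}
\Sigma&\ge\sum_S\Big(\sum_{w\in W_S}\sqrt{b_w(d_w-s+1)}\Big)^2
\ge\binom{|U|}{s-1}^{-1}\Bigg(\sum_{w\in W}\sqrt{\binom{d_w}{s-1}(d_w-s+1)}\Bigg)^2\\
&\ge(1-o(1))\,|U|^{1-s}\Big(\sum_{w\in W}d_w^{s/2}\Big)^2
\ge(1-o(1))\,|U|^{1-s}n^{2-s}\Big(\sum_{w\in W}d_w\Big)^s.
\end{align*}
The last step is H\"older's inequality, using $s\ge2$ and $|W|\le n$. By \eqref{dw}, the final expression equals $(1-o(1))(y-o(1))^s\tau n|U|$. Therefore \eqref{summed} gives first $y\le1+o(1)$, and then
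\[
0\le\ell(U,W)\le\tau|U|\big(|W|-y^sn+o(n)\big).
\]
Since the last factor is non-negative, we may replace $\tau$ by $t-1\ge\tau$. Adding the trivial bound $\ell^*(U,V\setminus W)\le(t-1)|U|(n-|W|)$, we obtain
\[
\ell^*(U,V)\le\big((t-1)(1-y^s)+o(1)\big)n|U|.
\]
The claim follows, as $1-y^s\le s(1-y)$ for all $y\ge0$.
\end{proof}

It remains to sum over the blocks of our family. Let $|B|=\beta n$. By Claim~\ref{cl:blocks}, the numbers $y|U|$ add up to $(x-o(1))n$. Claims~\ref{cl:trunc} and~\ref{cl:main} then give $x\le\beta+o(1)\le1+o(1)$ and
\[
\ell(B,V)\le\big(s(t-1)(\beta-x)+o(1)\big)n^2.
\]
We bound $\ell(V\setminus B,B)$ by Claim~\ref{cl:trunc}, and $\ell(V\setminus B,V\setminus B)$ trivially, to get
\[
\frac{2L}{n^2}\le s(t-1)(\beta-x)+(t-1)\beta(1-\beta)+(h-1)(1-\beta)^2+o(1).
\]
Since $1-x=(\beta-x)+\beta(1-\beta)+(1-\beta)^2$, this implies
\[
(h-1)(1-x)-\frac{2L}{n^2}\ge(s-1)\big((\beta-x)+\beta(1-\beta)\big)-o(1).
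\]
Finally, $(\beta-x)+\beta(1-\beta)-x(1-x)=(\beta-x)(2-\beta-x)\ge-o(1)$, which completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:kst}}

Put $\bar x=\min\{x,1\}$. By \eqref{split}, Theorem~\ref{thm:trade} and the identity $\kappa\Phi=(h-1)n^2/2$,
\begin{equation}\label{total}
e(M)\le\max\{\kappa,k\}\,\Phi\cdot\Big(1-\frac{s-1}{h-1}\,\bar x(1-\bar x)+o(1)\Big).
\end{equation}
This is the second case of Theorem~\ref{thm:kst}. In the first case, an extremal $M$ has $e(M)\ge(h-1)\binom n2\ge k\Phi$, so it suffices to prove the following. We will use it again in Section~\ref{sec:c4}.

\begin{theorem}\label{thm:dich}
Suppose that $e(M)\ge(h-1)\binom n2$, that $e(M)\ge(1-o(1))k\Phi$, and that $M\ne(h-1)K_n$. Then $e(F)=(1+o(1))\Phi$ and $k\ge(1-o(1))\kappa$.
\end{theorem}

\begin{proof}
The assumptions and \eqref{total} give $\bar x(1-\bar x)\to0$. If $x\to1$, then $L=o(n^2)$ by Theorem~\ref{thm:trade}. In that case \eqref{split} yields $(h-1)\binom n2\le(1+o(1))k\Phi+o(n^2)$, and we are done.

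Otherwise we pass to a subsequence on which $x\to0$ and look for a contradiction. Now
\[
(1-o(1))k\Phi\le e(M)\le o(k\Phi)+(h-1)\binom n2,
\]
so $k=O(n^{1/s})$ and $k\,e(F)=o(n^2)$. What follows is a standard stability argument; compare \cite[Section~3]{CGZ} for fixed $k$.

Call a pair \emph{thin} if its multiplicity is at most $h-2$, and let $D$ be the number of thin pairs. From $e(M)\le(h-1)\binom n2-D+k\,e(F)$ we get $D\le k\,e(F)$. Let $Z$ be the set of vertices that lie in at least $n/(2s)$ thin pairs. Then
\begin{equation}\label{thin}
\frac{|Z|n}{4s}\le D\le k\,e(F),
\end{equation}
and in particular $|Z|=o(n)$.

\begin{claim}
No heavy edge avoids $Z$, and no vertex has $s$ neighbors outside $Z$.
\end{claim}

\begin{proof}
For any at most $s$ vertices outside $Z$, at least $n/3$ other vertices outside $Z$ form no thin pair with any of them. If $v$ has $s$ neighbors outside $Z$, we can thus add $t-1$ vertices to obtain a copy of $K_{s,t}$ with no thin pair and with a heavy edge. If $uv$ is heavy and $u,v\notin Z$, we first choose $s-1$ new vertices outside $Z$ that form no thin pair with $v$, and then add $t-1$ vertices in the same way. In both cases the copy is rainbow, by Observation~\ref{rule} with $j=h-1$.
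\end{proof}

By the claim and the K\H ov\'ari--S\'os--Tur\'an bound $ex(m,K_{s,t})=O(m^{2-1/s})$ \cite{KST}, we have $e(F)=O(|Z|^{2-1/s})$. Hence
\[
k\,e(F)=O\big(|Z|n\cdot(|Z|/n)^{1-1/s}\big),
\]
which contradicts \eqref{thin} unless $Z=\emptyset$. So $Z=\emptyset$, the graph $F$ is empty, and $D=0$. That is, every pair has multiplicity exactly $h-1$. If two pairs had different sets of colors, then a copy of $K_{s,t}$ containing both would be rainbow, by Hall's theorem. Therefore $M=(h-1)K_n$, a contradiction.
\end{proof}

\section{The 4-cycle}\label{sec:c4}

In this section $s=t=2$ and $n=q^2+q+1$, so $h=4$, $\Phi\sim q^3/2$ and $\kappa\sim3q$. In view of Theorem~\ref{thm:dich}, we need to bound $L$ when $F$ is nearly extremal.

Call a pair of distinct vertices \emph{uncovered} if it is not an edge of the base graph, that is, if its vertices have no common neighbor in $F$. Let $P$ be the number of uncovered pairs and $p(u)$ the number of those containing $u$. Since $F$ is $C_4$-free,
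\begin{equation}\label{pu}
p(u)=n-1-\sum_{w\in N(u)}(d(w)-1).
\end{equation}
As is customary in the study of $ex(n,C_4)$ (see \cite{MY}), put $f(u)=q+1-d(u)$. Define $\Gamma$ by
\[
e(F)=\tfrac12n(q+1)-\Gamma,
\]
so that $\sum_uf(u)=2\Gamma$. We sum \eqref{pu} over $u$, using $n-1=q(q+1)$ and $d(d-1)=q(q+1)-(2q+1)f+f^2$, and obtain
\begin{equation}\label{identity}
2P+\sum_uf(u)^2=(4q+2)\Gamma.
\end{equation}

Note that $\Gamma>0$. Indeed, otherwise $F$ is $(q+1)$-regular and every two vertices have exactly one common neighbor. By the friendship theorem \cite{ERS}, a graph with the latter property has a vertex adjacent to all others, which is impossible as $q+1<n-1$.

We will also use that, for every $X\subseteq V$,
\begin{equation}\label{pX}
\sum_{u\in X}p(u)\le P+|X|^2.
\end{equation}

\subsection{Arbitrary $n$}\label{sec:arb}

\begin{theorem}\label{thm:gamma}
If $\Gamma=o(q^3)$, then $L\le2.1\,q\,\Gamma$.
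\end{theorem}

\begin{proof}
Fix $\eps=10^{-3}$ and let
\[
Z=\{u: d(u)<(1-\eps)q\ \text{ or }\ p(u)>\eps q^2\},\qquad Z_0=\{u:p(u)>(1-3\eps)q^2\}.
\]
Then $Z_0\subseteq Z$, and we write $z=|Z_0|$. Every $u\in Z$ has $p(u)+f(u)^2\ge\eps^2q^2$, so \eqref{identity} gives
\begin{equation}\label{Zsize}
|Z|=O(\Gamma/q)=o(q^2)\qquad\text{and}\qquad P\le(2q+1)\Gamma=o(n^2).
\end{equation}
For $u\in V$, let $Y_u=\{w\notin Z:\ell(u,w)\ge1\}$.

\begin{claim}\label{cl:Y}
If $p(u)\le\alpha q^2$ with $\alpha<1-2\eps$, then $|Y_u|\le\dfrac{p(u)}{(1-2\eps-\alpha)q}$.
\end{claim}

\begin{proof}
Let $w\in Y_u$ and $v\in N(w)$. As $uw$ is light, $v\ne u$. A common neighbor of $u$ and $v$ would differ from $w$ and would close a 4-cycle with three heavy edges and one light edge. By Observation~\ref{rule}, the pair $uv$ is therefore uncovered.

So the sets $N(w)$, $w\in Y_u$, lie in a set of size $p(u)$, and any two of them share at most one vertex. We finish with Corr\'adi's count \cite{Co}. Let $y=|Y_u|$ and $d=\lceil(1-\eps)q\rceil\le q$. Choose $d$ elements from each of the $y$ sets, and let $a_v$ be the number of times $v$ is chosen. Then $\sum a_v=yd$ and $\sum a_v^2\le yd+y^2$, so $y^2d^2\le p(u)(yd+y^2)$ by the Cauchy--Schwarz inequality. Hence $y(d^2-p(u))\le p(u)d$, and the claim follows from $d^2\ge(1-2\eps)q^2$.
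\end{proof}

\begin{claim}\label{cl:L}
We have $L\le(1+o(1))zn+O(\Gamma+|Z|^2)$.
\end{claim}

\begin{proof}
Light edges inside $Z$ contribute $O(|Z|^2)$ to $L$. A light edge that is neither inside $Z$ nor incident to $Z_0$ has the form $uw$ with $u\notin Z_0$ and $w\in Y_u$. By Claim~\ref{cl:Y} with $\alpha=1-3\eps$, there are at most $2P/(\eps q)=O(\Gamma)$ such edges.

Finally, let $u\in Z_0$. Any two vertices $w,w'$ with $\ell(u,w),\ell(u,w')\ge2$ form an uncovered pair, by Observation~\ref{rule} with $j=2$. Since $P=o(n^2)$, there are $o(n)$ such vertices. Thus the light edges at $u$ contribute at most $(1+o(1))n$.
\end{proof}

By \eqref{pX}, $z(1-3\eps)q^2\le P+z^2$. Together with \eqref{Zsize}, this gives $zn\le(2+o(1))q\Gamma/(1-3\eps)$. Moreover, $\Gamma+|Z|^2=o(q\Gamma)$ by \eqref{Zsize}. The theorem now follows from Claim~\ref{cl:L}.
\end{proof}

\subsection{Prime powers}

Let $E=\frac12q(q+1)^2$. Even when $e(F)=E$, we have $\Gamma=(q+1)/2$, so Theorem~\ref{thm:gamma} is too weak if $e(F)$ is very close to $E$. To deal with this we need a bound for graphs with one vertex fewer. Its proof follows a counting argument of F\"uredi \cite{F83}; a sharper bound for even $q$ is given in \cite{FKNW}.

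\begin{lemma}\label{lem:minus}
For every integer $q\ge3$, $ex(q^2+q,C_4)\le E-(q-1)/2$.
\end{lemma}

\begin{proof}
Let $G$ be a $C_4$-free graph on $r=q^2+q$ vertices, and note that $2E=r(q+1)$.

Suppose first that all degrees in $G$ are at most $q+1$. Every vertex of degree $q+1$ has a neighbor of degree at most $q$, since otherwise it would start $r$ paths of length two with distinct ends among the other $r-1$ vertices. So the vertices of degree at most $q$ form a dominating set, and there are at least $r/(q+1)=q$ of them. Hence $2e(G)\le2E-q$.

Otherwise, let $A$ be a set of $q+2$ neighbors of some vertex $v$, and let $y_w$ be the number of neighbors of $w$ outside $A$. Every $w\ne v$ has at most one neighbor in $A$, so $2e(G)\le\sum_wy_w+r+q+1$. Counting pairs outside $A$ gives $\sum_w\binom{y_w}2\le\binom{q^2-2}2$. Since $\binom y2\ge\binom q2+(q-\frac12)(y-q)$ for all $y$, we get
\[
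\Big(q-\frac12\Big)\Big(\sum_wy_w-rq\Big)\le\binom{q^2-2}2-r\binom q2=3-2q^2\le-2q\Big(q-\frac12\Big).
\]
Thus $\sum_wy_w\le rq-2q$ and $2e(G)\le2E-q+1$.
\end{proof}

\begin{theorem}\label{thm:delta}
If $q$ is a prime power and $e(F)=E-\Delta$, where $1\le\Delta=o(q^3)$, then $L<3q\Delta$.
\end{theorem}

\begin{proof}
Suppose that $L\ge3q\Delta$ along a subsequence, and keep the notation of Section~\ref{sec:arb}. We have $\Gamma=\Delta+(q+1)/2$, so Theorem~\ref{thm:gamma} forces $\Delta=O(q)$. Hence $\Gamma=O(q)$, and $|Z|=O(1)$ by \eqref{Zsize}. Claim~\ref{cl:L} now reads
\begin{equation}\label{Lz}
3q\Delta\le L\le(1+o(1))zq^2+O(q).
\end{equation}
By \eqref{identity}, all degrees are $O(q)$. All but $O(1)$ neighbors of any vertex $u$ have degree at least $(1-\eps)q$, so \eqref{pu} yields
\begin{equation}\label{pd}
p(u)\le q^2-(1-\eps)q\,d(u)+O(q).
\end{equation}
Also, Lemma~\ref{lem:minus} applied to $F-u$ gives
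\begin{equation}\label{dD}
d(u)+\Delta\ge(q-1)/2.
\end{equation}
Passing to a further subsequence, we may assume that $z$ is constant.

\smallskip
{\bf Case 1:} $z\ge1$. By \eqref{Lz}, $\Delta\le(z/3+o(1))q$. By \eqref{pd}, every $u\in Z_0$ has $d(u)\le4\eps q$. If $z=1$, this contradicts \eqref{dD}. If $z\ge2$, we use \eqref{identity}, \eqref{pX} and $f(u)\ge(1-4\eps)q$ for $u\in Z_0$ to get
\[
(4q+2)\Gamma\ge2\big(z(1-3\eps)q^2-z^2\big)+z(1-8\eps)q^2=(3-14\eps-o(1))zq^2.
\]
Thus $\Delta\ge0.74zq-(q+1)/2\ge0.48zq$, again a contradiction.

\smallskip
{\bf Case 2:} $z=0$. By \eqref{Lz}, $\Delta=O(1)$, and so $P\le(2q+1)\Gamma=(1+o(1))q^2$. By \eqref{dD} and \eqref{pd}, every vertex satisfies $p(u)\le(\frac12+\eps)q^2$. Claim~\ref{cl:Y} gives $|Y_u|\le2.02\,p(u)/q$ for $u\in Z$, and $|Y_u|\le1.01\,p(u)/q$ for $u\notin Z$. Hence the number of light edges is at most
\[
|Z|^2+\sum_{u\in Z}|Y_u|+\frac12\sum_{u\notin Z}|Y_u|
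\le O(1)+\frac{1.01}q\Big(P+\frac32\sum_{u\in Z}p(u)\Big)\le2.6q,
\]
where the last step uses \eqref{pX}.

Let $Q$ be the graph of light edges of multiplicity at least $2$, and let $S$ be a star or a matching in $Q$. A 4-cycle in $F\cup S$ would contain at most two edges of $S$, and so it would be rainbow by Observation~\ref{rule}. Therefore $F\cup S$ is $C_4$-free, and $S$ has at most $\Delta$ edges by \eqref{furedi}. So the maximum degree and the matching number of $Q$ are both at most $\Delta$, whence $e(Q)\le2\Delta^2=O(1)$. It follows that $L\le2.6q+2e(Q)<3q\le3q\Delta$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:c4}}

The lower bounds are \eqref{clique}, and \eqref{turan} with \eqref{furedi}. Observe that $3\binom n2=3q\cdot\frac12n(q+1)$. The first and third cases thus follow once we show that, for large $n$, every $M\ne3K_n$ satisfies
\[
e(M)<\max\{3q,k\}\cdot\tfrac12n(q+1).
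\]
If this fails for infinitely many $n$, then Theorem~\ref{thm:dich} applies to the counterexamples and gives $\Gamma=o(q^3)$ and $k\ge(3-o(1))q$. By \eqref{split}, Theorem~\ref{thm:gamma} and $\Gamma>0$,
\[
e(M)\le\tfrac12kn(q+1)-(k-2.1q)\Gamma<\tfrac12kn(q+1),
\]
a contradiction.

In the second case, $k\ge3q+1$. Since $(3q+1)(q+1)>3n$ for $q>2$, we have $kE>3\binom n2$. Let $e(M)\ge kE$. Then $M\ne3K_n$, and Theorem~\ref{thm:dich} with \eqref{furedi} gives $e(F)=E-\Delta$ for an integer $0\le\Delta=o(q^3)$. If $\Delta\ge1$, then \eqref{split} and Theorem~\ref{thm:delta} yield $e(M)<kE-k\Delta+3q\Delta<kE$, which is false.

So $F$ is an extremal $C_4$-free graph. A light edge would then close a 4-cycle with three heavy edges, so $L=0$. Consequently $e(M)=kE$ and $G_1=\dots=G_k=F$. \qed

\section{A conjecture}\label{sec:conj}

An exact form of Theorem~\ref{thm:c4} for all $n$ depends on the fine behavior of the ordinary Tur\'an number. Take an extremal $C_4$-free graph on $n-1$ vertices in all $k$ colors, and join a new vertex to all the others in color $1$ only. Every 4-cycle through the new vertex uses color $1$ twice, so
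\[
\exs(n,C_4)\ge k\cdot ex(n-1,C_4)+n-1.
\]
Hence equality in \eqref{turan} at $k\sim3\sqrt n$ requires $ex(n,C_4)-ex(n-1,C_4)\ge(\frac13-o(1))\sqrt n$. We do not know whether this holds for all $n$.

For the complete bipartite graphs not covered by Corollary~\ref{cor}, we do not claim that the second case of Theorem~\ref{thm:kst} is tight. We expect that $\Phi$ can be replaced there by the Tur\'an number itself.

\begin{conjecture}
The conclusion of Corollary~\ref{cor} holds for $H=K_{s,t}$ for all $2\le s\le t$.
\end{conjecture}

This too has a consequence for uncolored graphs. One complete color together with $k-1$ copies of a $K_{s,t-1}$-free graph contains no rainbow $K_{s,t}$; constructions of this kind appear in \cite{CKLLS,CGZ}. Taking $k$ at the crossing point of \eqref{turan} and \eqref{clique}, the conjecture would imply
\[
ex(n,K_{s,t-1})\le\Big(1-\frac1{st-1}+o(1)\Big)ex(n,K_{s,t}).
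\]

\end{document}
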